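\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ms}{\operatorname{SS}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cA}{\overline{\mathcal{A}'_B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}

\title{Discriminant coamoebas in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the coamoeba of a reduced $A$-discriminant in $m\ge3$ variables. For $m=2$, Nilsson and Passare showed that it is the part of the torus which a certain zonotope covers fewer than $\operatorname{Vol}(A)$ times. We show that for $m\ge3$ the closed coamoeba is a union of explicit prisms over such planar coamoebas, so that it can be read off from finitely many planar zonotopes. This is proved for all discriminants in three variables, for all configurations $A$ of dimension at most seven, and for all $A$ that are not Cayley configurations. For arbitrary $A$ we obtain inner and outer bounds of the same form.

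The main step is the conjecture of Nisse and Sottile that the closed coamoeba equals the phase limit set. We prove it in the cases above, for every smooth toric variety, and whenever $\dim A\le 2m-3$. It remains open for a class of singular Cayley configurations of dimension at least eight.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $B$ be an integer $N\times m$-matrix whose rows $b_1,\ldots,b_N$ are non-zero, sum to zero, and generate $\Z^m$. It is a Gale transform of a configuration $A=\{\alpha_1,\ldots,\alpha_N\}$ in $\Z^n$, where $n=N-m-1$ and repeated points are allowed. We write $X_A$ for the projective toric variety of $A$, and $d_B$ for the normalized volume of its convex hull. One calls $A$ a \emph{Cayley configuration} if it lies in two adjacent parallel lattice hyperplanes. This means that a non-empty proper subset of the rows has sum zero. For background we refer to \cite{GKZ}.

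For $c\in\C_*$ and $b\in\Z^m$, let $c^b\in\C_*^m$ be the point obtained by raising $c$ to the entries of $b$. The Horn--Kapranov mapping and its logarithmic differential are
$$\Psi_B(t)=\prod_{j=1}^N\langle b_j,t\rangle^{b_j},\qquad H(t)=\sum_{j=1}^N\frac{b_j\otimes b_j}{\langle b_j,t\rangle}\,.$$
Let $\nabla_B\subset\C_*^m$ be the closure of the image of $\Psi_B$. We have $H(t)t=0$, so $\dim\nabla_B\le m-1$. If equality holds, then $B$ is called \emph{non-defective}, and $\nabla_B$ is the zero set of the reduced $A$-discriminant $D_B$. Since $H$ is symmetric, a generic point of $\nabla_B$ then equals $\Psi_B(t)$, where $t$ is the normal at that point in logarithmic coordinates, see \cite{K}.

\begin{dfn}
The \emph{coamoeba} $\mathcal{A}'_B$ is the image of $\nabla_B$ under the argument mapping $\Arg\colon\C_*^m\to\T^m=(\R/2\pi\Z)^m$. The \emph{phase limit set} of a subvariety of $\C_*^m$ consists of all limits of $\Arg x_\nu$, where $x_\nu$ is a sequence in the variety that leaves every compact set. It is closed, and for $\nabla_B$ we denote it by $\cP_B$.
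\end{dfn}

\textsc{Examples.} (\textit{i}) For $A=\{0,1,2,3,4\}$ we have $m=3$, and $D_B$ is the reduced discriminant of a quartic polynomial.

(\textit{ii}) Let the rows of $B$ be the three unit vectors, $-(1,1,1)$, and $\pm(1,2,3)$. Then $D_B=1-x_1+x_2-x_3$. This is the reduced resultant of a linear and a cubic polynomial, and $A$ is a Cayley configuration.
\medskip

For $m=2$, Nilsson and Passare \cite{NP} proved that the coamoeba, counted with multiplicity, and the zonotope $\sum_j[0,\pi b_j]$ together cover $\T^2$ exactly $d_B$ times. The zonotope therefore determines the coamoeba. Passare and Sottile \cite{PS} gave a second proof, with a view to higher dimensions. Nisse and Sottile \cite[Conjecture 4.1]{NS2} conjectured that
\begin{equation}\label{conj}
\cA=\cP_B\qquad\text{for non-defective $B$ with $m\ge3$.}
\end{equation}
They showed that for $m=3$ the set $\cP_B$ is a union of prisms over planar discriminant coamoebas, but left (\ref{conj}) open also in that case.

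Our aim is to carry the description in \cite{NP}, as a description of sets, to higher dimensions. Theorem~\ref{key} holds for every non-defective $B$ and confines any failure of (\ref{conj}) to the prisms of certain singular faces of $A$. Theorem~\ref{cases} deduces (\ref{conj}) when $m=3$, when $n\le\max(7,2m-3)$, when $X_A$ is smooth, and when $A$ is not a Cayley configuration. Theorem~\ref{main} gives the resulting description by zonotopes. We do not prove (\ref{conj}) for all $B$, and the last remark of the paper says what remains.

The proof attaches Lefschetz thimbles to the roots of $D_B$ in one variable and applies a maximum principle to their heights. Some of its ingredients are borrowed. Constructible sheaves on toric varieties were applied to $A$-discriminants by Matsui and Takeuchi \cite{MT}. The role of real logarithmic normals goes back to Mikhalkin \cite{M}, and is central in \cite{NP}. Non-splitting flags and the merging of parallel rows come from \cite{CC} and \cite{DFS}.

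\section{Prisms and the phase limit set}

\noindent A \emph{flat} is a proper subset $F$ of the rows that contains every row in its real span $L_F$. Its rank is $\dim L_F$, its corank is $m-\dim L_F$, and the sum of its rows is denoted by $\sigma(F)$. The images of the other rows in $\Z^m/(\Z^m\cap L_F)$ form a matrix $B/F$ of the same kind as $B$. We write $\pi_F$ for the corresponding projection of complex or real tori, and put
$$\cZ_F=\pi_F^{-1}(\nabla_{B/F}),\qquad P_F=\overline{\Arg\cZ_F}=\pi_F^{-1}\bigl(\,\overline{\mathcal{A}'_{B/F}}\,\bigr).$$
We call $P_F$ the \emph{prism} of $F$.

\begin{dfn}
A flat $F$ is \emph{admissible} if $\cZ_F$ is a hypersurface. It is \emph{non-splitting} if there is a chain of flats $F_1\subset\ldots\subset F_r=F$ whose sums $\sigma(F_i)$ form a basis of $L_F$. The empty flat is non-splitting. All other flats are \emph{splitting}.
\end{dfn}

If $\sigma(F)\ne0$, then $F$ contains a flat of rank one less whose span misses $\sigma(F)$. By repeating this step we see that
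\begin{equation}\label{split}
\text{every splitting flat contains a non-empty flat with sum zero.}
\end{equation}

The prism of a flat of corank one is nowhere dense. The following lemma lets us omit such prisms from any covering of $\cA$ by finitely many closed sets.

\begin{lem}\label{open}
If $B$ is non-defective and $m\ge2$, then the interior of $\mathcal{A}'_B$ is dense in $\cA$.
\end{lem}

\begin{proof}
For a dense set of $t$, the image of $H(t)$ is the hyperplane $t^\perp$, and $t$ is not a multiple of a real vector. The imaginary parts of the vectors in $t^\perp$ then fill $\R^m$, so $\Arg\circ\Psi_B$ is a submersion at $t$.
\end{proof}

For a Laurent polynomial $D$ and $\omega\in\Z^m$, let $\ini_\omega D(x)$ be the coefficient of the lowest power of $s$ in $D(s^\omega x)$. By a theorem of Johansson \cite{J} and of Nisse and Sottile \cite[Theorem 1]{NS1}, the phase limit set of the hypersurface $D=0$ equals
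\begin{equation}\label{initial}
\bigcup_{\omega\ne0}\Arg\,\{x\in\C_*^m\,;\ \ini_\omega D(x)=0\}.
\end{equation}
The next proposition is close to Theorems 4.2, 4.8 and 4.13 of \cite{NS2}, which contain the case $m=3$. We prove it in the form that we need.

\begin{pro}\label{pls}
Let $B$ be non-defective. Then $P_F\subset\cP_B$ for every non-empty non-splitting flat $F$, and $\cP_B$ is the union of those of these prisms for which $F$ is admissible.
\end{pro}

\begin{proof}
Let $F$ have rank one and $\sigma(F)\neq0$. Take $t$ generic in $F^\perp$ and $e\notin F^\perp$. As $s\to0$ we have $\Psi_B(t+se)=s^{\sigma(F)}(x+o(1))$, where $\pi_F(x)=\Psi_{B/F}(t)$. Letting $s\to0$ along all rays shows that $P_F\subset\cP_B$. This step does not use that $B$ is non-defective. Applied to $B/F_{i-1}$ it gives $P_{F_i}\subset P_{F_{i-1}}$ along a non-splitting chain, and the first claim follows.

Now let $Z$ be an irreducible component of $\{\ini_\omega D_B=0\}$, with $\omega\ne0$, and let $x\in Z$. By curve selection there are an integer $l>0$ and a holomorphic arc $t(s)$ with $t(0)\ne0$ and $s^{-l\omega}\Psi_B(t(s))\to x$. For $\nu\ge1$, the rows for which $\langle b_j,t(s)\rangle$ vanishes to order at least $\nu$ form a flat $G_\nu$, and
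$$l\omega=\sum_{\nu\ge1}\sigma(G_\nu),\qquad \pi_{G_1}(x)=\Psi_{B/G_1}(t(0)).$$
There are only finitely many flats. Hence $Z=\cZ_F$ for a non-empty admissible $F$, and $\omega$ is a linear combination of the sums along a chain of flats ending in $F$.

The flat $F$ is determined by $Z$, because the normals of $Z$ span $F^\perp$. The equation of $Z$ is homogeneous for all weights in $L_F$. So $Z$ remains a component when the direction of $\omega$ is perturbed within $L_F$, and we may assume that $\omega$ lies in no proper subspace of $L_F$ spanned by sums of flats. The sums along the chain then span $L_F$, and $F$ is non-splitting. The second claim now follows from (\ref{initial}).
\end{proof}

\textsc{Examples.} In case (\textit{i}) the flats of rank one are the five rows, and all are non-splitting. In case (\textit{ii}) the flat $F=\{\pm(1,2,3)\}$ is splitting, and $\cZ_F$ is the set where $1+x_1z+x_2z^2+x_3z^3$ has a multiple root. The polynomial $(1-z)^3$ shows that $(\pi,0,\pi)\in P_F$. This point is not in $\cA$, since it makes all four terms of $D_B$ positive. So the coamoeba of the discriminant of a face need not be contained in that of $D_B$.

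\section{An associated sheaf and two lemmas}

\noindent The singularities of $\nabla_B$ are hard to control directly. We use instead a sheaf whose microsupport is as explicit as the mapping $\Psi_B$.

\begin{dfn}
A flat $F$ is \emph{singular} if the points $\alpha_j$ with $b_j\notin F$ are exactly the points of $A$ on a proper face of its convex hull, and $X_A$ is not locally a union of smooth branches along the orbit of this face. A flat is \emph{critical} if it is singular, admissible, splitting, and of corank at least two.
\end{dfn}

We write covectors on $\C_*^m$ in logarithmic coordinates. Recall that the microsupport $\ms(\cF)$ of a perverse sheaf is a finite union of conormal varieties.

\begin{pro}\label{sheaf}
Let $B$ be non-defective. There is a perverse sheaf $\cF$ on $\C_*^m$ with the following properties.

{\rm(a)} If $(x,t)\in\ms(\cF)$ with $t\ne0$, and $F$ is the flat of rows annihilated by $t$, then $x\in\cZ_F$.

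{\rm(b)} The hypersurfaces whose conormal varieties occur in $\ms(\cF)$ are $\nabla_B$ and some of the $\cZ_F$ with $F$ admissible and singular.
\end{pro}

\begin{proof}
Put $A_j=(1,\alpha_j)$. The affine cone $Y\subset\C^N$ over $X_A$ is the closure of the set of points $(z^{A_1},\ldots,z^{A_N})$ with $z\in\C_*^{n+1}$. Its intersection complex is equivariant, so its microsupport is a union of closures of conormal bundles of orbits. The open orbit occurs. A smaller orbit along which $Y$ is a union of smooth branches does not occur, because there the complex is a sum of shifted constant sheaves on the branches.

The Fourier--Sato transform of this complex is perverse up to a shift, and it has the same microsupport with points and covectors interchanged \cite[Theorem 5.5.5 and Section 10.3]{KS}. We restrict it to the points $a\in\C_*^N$. If $a$ is conormal to the orbit of $y\in Y$, then $\sum a_jy_jA_j=0$, that is,
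$$a_jy_j=\langle b_j,t\rangle,\qquad j=1,\ldots,N,$$
for some $t\in\C^m$. The covector $\sum y_j\,da_j$ is thus the pull-back of $t$ under the homomorphism $a\mapsto x=\prod a_j^{b_j}$. Hence the transform is locally a pull-back under this homomorphism \cite[Proposition 5.4.5]{KS}. Since the rows generate $\Z^m$, the homomorphism has a section, and we let $\cF$ be the suitably shifted restriction to it.

Let $F$ be the set of rows annihilated by $t\neq0$. Then $y_j=0$ exactly when $b_j\in F$, and $y_j=z^{A_j}$ otherwise, for some $z$. Since $x=\prod(a_jz^{A_j})^{b_j}$, we get $\pi_F(x)=\Psi_{B/F}(t)$. Conversely, every such pair $(x,t)$ arises from the orbit of $y$. This proves (a) and (b).
\end{proof}

We shall also need two lemmas from complex analysis.

\begin{lem}\label{touch}
Let $u$ be subharmonic near the origin, with $u(0)=0$ and $u(z)\le o(|z|)$. Outside any given null set there are points $z_\nu\to0$ with $u(z_\nu)\to0$ and $\grad u(z_\nu)\to0$.
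\end{lem}

\begin{proof}
On the unit ball the functions $u(rz)/r$ have non-negative mean, and their positive parts tend uniformly to zero as $r\to0$. So they tend to zero in $L^1$. As they are subharmonic, their gradients tend to zero in $L^1_{\rm loc}$ \cite[Theorem 3.2.13]{H}. Pass to a subsequence that converges almost everywhere.
\end{proof}

\begin{lem}\label{loops}
Let $\Omega=\R^d+iO$, where $d\ge2$ and $O$ is an open ball. Let $S'$ be a finite union of analytic hypersurfaces in $\C^d$, each invariant under translation along a line $\C b$ with $b$ real and non-zero. Let $\xi\in\R^d$ be a unit vector orthogonal to none of these $b$, and put $E_0=\{z\in\Omega\,;\ \langle\xi,\re z\rangle<-R\}$. Then $\pi_1(E_0\setminus S')\to\pi_1(\Omega\setminus S')$ is surjective.
\end{lem}

\begin{proof}
We show that, for any covering of $\Omega\setminus S'$, a section over $E_0$ extends to $\Omega$. Here $S'$ is tacitly removed from all sets. Convex open sets stay connected when this is done. Let $\psi\ge0$ be a smooth convex exhaustion function of $O$, and put
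$$\varphi(p+iq)=\langle\xi,p\rangle+\delta\sqrt{1+|p|^2}+\psi(q),$$
with $0<\delta<1$ so small that $d\varphi(b)$ never vanishes for any of the vectors $b$. The sets $\Omega_c=\{\varphi<c\}$ are convex and meet $E_0$. The sets $\{\varphi\le c\}\setminus E_0$ are compact, and empty for very negative $c$.

It suffices to extend a section over $E_0\cup\Omega_c$ to a small ball around each point $z_0\in\partial\Omega_c\setminus E_0$. Indeed, any overlap of such a ball with another one, or with $E_0$, is convex and meets $\Omega_c$. So the extensions glue, and $c$ can be increased.

We may assume $z_0\in S'$. Each component of the tangent cone of $S'$ at $z_0$ is invariant under some $b$, while the complex tangent hyperplane of $\partial\Omega_c$ contains no $b$. This hyperplane therefore contains a line that is not in the cone. Choose affine coordinates $(z',\zeta)$ centered at $z_0$, with this line as the $\zeta$-axis. Near $z_0$ we then have $S'\subset\{|\zeta|\le C|z'|\}$.

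By the Zariski--van Kampen argument, the fundamental group of the complement of $S'$ in a small polydisc $\{|z'|<r,\ |\zeta|<2Cr\}$ is generated by loops in a generic disc $\{z'\}\times\{|\zeta|<2C|z'|\}$. Such a disc lies in $\Omega_c$ when $z'$ is small and points into $\Omega_c$. Hence the section extends to the polydisc.
\end{proof}

\section{The coamoeba and its phase limit set}

\noindent We can now prove the result on which the rest of the paper depends.

\begin{thm}\label{key}
Let $B$ be non-defective with $m\ge3$. Let $b_k$ be a row such that the flat of rank one containing it has non-zero sum. Then
$$\cA\ \subset\ \cP_B\cup\bigcup_F P_F,$$
where $F$ runs over the critical flats that do not contain $b_k$. In particular, $\cA=\cP_B$ if $b_k$ belongs to every critical flat.
\end{thm}

Such a row always exists, since otherwise $\Psi_B$ would be constant.

\begin{proof}
Let $\theta$ lie neither in $\cP_B$ nor in the prism of an admissible singular flat that avoids $b_k$. We shall prove that $\theta\notin\cA$. This is enough, since Proposition~\ref{pls} disposes of the non-splitting flats and Lemma~\ref{open} of those of corank one.

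\smallskip
\emph{Step 1. The roots.} Choose a basis of $\Z^m$ in which $b_k$ lies on the first axis. Pull everything back by $x=\exp(i\theta+(w,z))$, where $w\in\C$ and $z\in\C^{m-1}$, so that arguments are measured from $\theta$. Let $\Delta$ be the union of those hypersurfaces in Proposition~\ref{sheaf}(b) that are not invariant under translation in $w$. It consists of $\nabla_B$ and some $\cZ_F$ with $b_k\notin F$. We call $w$ a \emph{root} over $z$ if $(w,z)\in\Delta$, and $\im w$ its \emph{height}.

By the choice of $\theta$, there are a small $\varepsilon>0$ and an open ball $O$ around $0\in\R^{m-1}$ such that $[-\varepsilon,\varepsilon]\times\overline O$ misses the phase limit set of $\Delta$. Put $\Omega=\R^{m-1}+iO$. For $R_0$ large and $E=\{z\in\Omega\,;\ |\re z|>R_0\}$, we then have
\begin{equation}\label{gap}
\text{all heights over $z$ lie in }[\varepsilon,2\pi-\varepsilon]+2\pi\Z
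\end{equation}
whenever $z\in E$. Our goal is to prove (\ref{gap}) for all $z\in\Omega$, which gives $\theta\notin\cA$. Note that $E$ is connected, because $m\ge3$.

View the equation of $\Delta$ as a polynomial in $e^w$. Its two extreme terms are initial forms, so by (\ref{initial}) they do not vanish over $\Omega$. Hence, modulo $2\pi i$, the roots form a finite branched covering of $\Omega$. Choose a hypersurface $S$, algebraic in $e^z$, that contains the branch locus of this covering. We also let it contain the projections of all proper subvarieties, other than the components of $\Delta$, whose conormal varieties occur in $\ms(\cF)$.

For $z\in\Omega\setminus S$, the restriction of $\cF$ to $\C\times\{z\}$ is, after a shift, a perverse sheaf $\cF_z$. It is locally constant away from the roots and has a non-zero space of vanishing cycles at each root. The family $\cF_z$ is locally trivial over the connected set $\Omega\setminus S$. Let $\mu$ be the total dimension of the vanishing cycles at the roots modulo $2\pi i$.

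\smallskip
\emph{Step 2. A local system of thimbles.} Let $z\in\Omega\setminus S$, let $a<b$ be numbers that are not heights, and let $R$ be large. Put
$$M_z(a,b)=H^0_c(Q,\cF_z),\qquad Q=(-R,R]+i(a,b).$$
This is the cohomology of the closed rectangle relative to three of its sides. Since $\cF_z$ is locally constant along these sides, it is also the cohomology relative to the top side alone, or to the bottom side alone. The cohomology in other degrees vanishes, and $\dim M_z(a,b)$ is the total dimension of the vanishing cycles at the roots in $Q$.

A constant sheaf on a half-open segment has no cohomology with compact supports. So if $c\in(a,b)$ is not a height, extension by zero gives
$$M_z(a,b)=M_z(a,c)\oplus M_z(c,b).$$
Let $M_z$ be the union of all the $M_z(a,b)$, and define $M_z(-\infty,b)$ and $M_z(a,\infty)$ similarly. The spaces $M_z$ form a local system $M$ on $\Omega\setminus S$. Wherever $a$ and $b$ are not heights, $M(a,b)$ is a local subsystem. In particular, by (\ref{gap}), $V=M(0,2\pi)$ is a local subsystem of rank $\mu$ over $E\setminus S$.

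\smallskip
\emph{Step 3. The subsystem $V$ extends to $\Omega\setminus S$.} Consider the elements
\begin{equation}\label{hor}
(w,z\,;\,0,t')\in\ms(\cF),\qquad z\in\Omega,\quad t'\ne0.
\end{equation}
The covector $(0,t')$ annihilates the flat $F_1$ of rank one that contains $b_k$. It must annihilate some further row. Otherwise $(w,z)\in\cZ_{F_1}$ by Proposition~\ref{sheaf}(a), and then $(0,\im z)\in P_{F_1}\subset\cP_B$, against the choice of $O$. Thus $t'$ annihilates one of the non-zero projections $\bar b_j\in\R^{m-1}$ of the rows.

Elements (\ref{hor}) occur only over $S$. Let $S_0$ be a component of $S$, and suppose first that they occur over its generic points. The canonical one-form vanishes on every subvariety of $\ms(\cF)$, so $t'$ is then normal to $S_0$. Hence $S_0$ is invariant under translation along some $\C\bar b_j$. Let $S'$ be the union of these components.

For any other component $S_0$, there are no elements (\ref{hor}) over a neighborhood of a generic point $z_0\in S_0\cap\Omega$. In particular the conormal variety of $\C\times S_0$ does not occur in $\ms(\cF)$. The singular locus of $\cF$, taken modulo $2\pi i$, is therefore finite over a neighborhood of $z_0$. We can thus choose arbitrarily large rectangles $Q$ whose boundaries avoid this locus over a fixed neighborhood of $z_0$. The boundary of $Q$ contributes only covectors with $t'=0$. By the estimate for proper direct images \cite[Proposition 5.4.4]{KS}, the direct image that defines $M(a,b)$ has its microsupport in the zero section, so it is locally constant near $z_0$. Hence $M$ has trivial monodromy around $S_0$.

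It follows that $M$ extends to a local system on $\Omega\setminus S'$. By Lemma~\ref{loops}, its monodromy group is generated by loops in $E$, and these preserve $V$. So $V$ extends to a local subsystem of $M$ over $\Omega\setminus S$, which agrees with $M(0,2\pi)$ on the connected set $E\setminus S$.

\smallskip
\emph{Step 4. A plurisubharmonic function.} For $z\in\Omega\setminus S$ put
$$u(z)=\inf\{b\,;\ V_z\subset M_z(-\infty,b)\}.$$
This is the height of a root. We claim that $u$ is locally the maximum of the heights of a fixed set of roots.

Fix $z_0\notin S$, and choose $a<u(z_0)<b$ so that $[a,b]$ contains no other height. The roots $w_1,\ldots,w_r$ in the rectangle $Q$ have distinct real parts. Cut $Q$ by vertical segments into rectangles $Q_1,\ldots,Q_r$ with one root each. Taking cohomology relative to the top sides, we get from Mayer--Vietoris a decomposition
$$M(a,b)=M_1\oplus\ldots\oplus M_r$$
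into local systems near $z_0$. If $c\in(a,b)$ is not a height over $z$, then $M_z(a,c)$ is the kernel of the restriction to $\{\im w\ge c\}$. This restriction respects the decomposition. On $M_l$ it is injective if $\im w_l(z)>c$, and zero otherwise. So near $z_0$ we have $u=\max\im w_l$, where $l$ runs over the indices for which $V$ has a non-zero component in $M_l$. This proves the claim, and shows that $u$ is plurisubharmonic.

Next let $z_0\in S\cap\Omega$. Choose a ball around $z_0$ and a number $b$ that is not a height over it. After adding a multiple of $2\pi$ to $b$, we have $V\subset M(-\infty,b)$ at one point of the ball outside $S$, and hence at all such points. So $u$ is locally bounded above, and it extends to a plurisubharmonic function on $\Omega$. On $E$ we have $u\le2\pi-\varepsilon$.

\smallskip
\emph{Step 5. The maximum principle.} For $q\in O$ put
$$\Phi(q)=\max\bigl\{2\pi-\varepsilon,\ \sup\nolimits_p u(p+iq)\bigr\}.$$
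Only the compact set $|p|\le R_0$ matters here, so $\Phi$ is finite and upper semicontinuous. As a function on $\Omega$ it is plurisubharmonic and independent of $p$. Hence $\Phi$ is convex.

Suppose that the open set $O'=\{\Phi>2\pi-\varepsilon\}$ is not empty. Let $q_0\in O'$ be a point where $\Phi$ is differentiable, and let the supremum be attained at $z_0=p_0+iq_0$. Apply Lemma~\ref{touch} at $z_0$ to the difference between $u$ and the tangent function of $\Phi$. Outside a null set, $u$ is locally the height of one root $w(z)$, and $(w(z),z)$ is a generic point of $\Delta$. We thus find generic points of $\Delta$ whose arguments tend to $(\Phi(q_0),q_0)$, and whose normals $t_\nu=(1,-\partial w/\partial z)$ tend to the real vector $\xi=(1,-\grad\Phi(q_0))$.

We may assume that these points lie on one $\cZ_F$, with $F$ possibly empty. Their arguments are then $\sum_{b_j\notin F}b_j\arg\langle b_j,t_\nu\rangle-\theta$, modulo $L_F+2\pi\Z^m$. The rows not annihilated by $\xi$ contribute an element of $\pi\Z^m$ in the limit. The other rows, which include those of $F$, lie in a flat $G$ of corank one. Therefore
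$$(\Phi(q_0),q_0)\ \in\ \bigcup_G\,(L_G+\pi\Z^m-\theta).$$
This is a locally finite union of hyperplanes. By continuity it contains the whole graph of $\Phi$ over $O'$, so $\Phi$ is affine on some ball $O''\subset O'$. On $\R^{m-1}+iO''$ the function $u-\Phi$ is then plurisubharmonic and attains its maximum value zero. So it vanishes identically. This is impossible, since it is negative on $E$.

We conclude that $u\le2\pi-\varepsilon$ on $\Omega$. With top and bottom exchanged, the same argument gives $\sup\{a\,;\ V_z\subset M_z(a,\infty)\}\ge\varepsilon$. As $\dim V_z=\mu$, the roots with heights in $[\varepsilon,2\pi-\varepsilon]$ account for all the vanishing cycles in one period. Every root has non-zero vanishing cycles, so (\ref{gap}) holds on $\Omega\setminus S$. By continuity of the roots it holds on $\Omega$.
\end{proof}

\section{The rows on either side of a hyperplane}

\noindent A failure of (\ref{conj}) has a second, more elementary consequence. It forces many rows to lie on each side of every hyperplane.

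\begin{pro}\label{sign}
Let $B$ be non-defective with $m\ge3$, and suppose that $\cA\ne\cP_B$. For every non-zero $\xi\in\Z^m$ there is then a point $t$ with $\re t=\xi$ at which
$$\re H(t)=\sum_{j=1}^N\frac{\langle b_j,\xi\rangle}{|\langle b_j,t\rangle|^2}\;b_j\otimes b_j$$
is defined and has at least $m-1$ negative eigenvalues. In particular, at least $m-1$ rows lie strictly on each side of $\xi^\perp$.
\end{pro}

\begin{proof}
We use logarithmic coordinates $z=p+iq$. By Lemma~\ref{open} there is a ball $U\subset\mathcal{A}'_B\setminus\cP_B$. The fiber of $\nabla_B$ over $q\in U$ is compact and non-empty. Let $h(q)$ be the minimum of $\langle\xi,p\rangle$ on it. Since $e^h$ is semialgebraic on $\T^m$, we may shrink $U$ so that $h$ is real analytic. Put $t(q)=\xi+i\grad h(q)$, and shrink $U$ again so that each $\langle b_j,t(q)\rangle$ vanishes either identically or nowhere.

The function $\rho(z)=\langle\xi,p\rangle-h(q)$ has differential $\re\langle t(q),dz\rangle$. It is non-negative on $\nabla_B$, and over each $q\in U$ it vanishes at some point $z_0\in\nabla_B$.

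Suppose that $\langle b_j,t(q)\rangle\equiv0$. Then $\rho$ is constant along complex lines parallel to $b_j$. The line $z_0+\C b_j$ is not contained in $\nabla_B$, because the fiber is compact. So all nearby parallel lines meet $\nabla_B$ near $z_0$. On some of them $\rho<0$, which is a contradiction. Hence $\Psi_B$ is defined at $t(q)$.

Put $w=\langle t(q),z-z_0\rangle$. The tangent cone of $\nabla_B$ at $z_0$ is a complex cone on which $\re w\ge0$, so it lies in $\{w=0\}$. In affine coordinates $(w,z')$ centered at $z_0$, the germ of $\nabla_B$ is thus given by finitely many roots $w=o(|z'|)$. Lemma~\ref{touch}, applied to the largest of their real parts, gives generic points of $\nabla_B$ that tend to $z_0$ and whose normals tend to $t(q)$. It follows that $e^{z_0}=\Psi_B(t(q))$.

We now differentiate the identity $\Arg\Psi_B(t(q))=q$ and obtain
$$\re H(t(q))\cdot\Hess h(q)=I.$$
So $t(U)$ is open in $\xi+i\R^m$, and hence Zariski dense. Choose $q$ so that $H(t(q))$ has rank $m-1$. The function $\rho\circ\log\Psi_B$ has a local minimum at $t(q)$. The Levi form $-\frac14\Hess h$ of $\rho$ is therefore non-negative on the image of $H(t(q))$, which is a complex hyperplane. Being invertible, $\Hess h$ has at least $m-1$ negative eigenvalues, and so has its inverse. For the last statement, apply this to $\pm\xi$.
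\end{proof}

\begin{thm}\label{cases}
Let $B$ be non-defective with $m\ge3$. Then $\cA=\cP_B$ in each of the following cases:

{\rm(a)} $m=3$;

{\rm(b)} $n\le\max(7,2m-3)$;

{\rm(c)} $A$ is not a Cayley configuration;

{\rm(d)} $X_A$ is smooth.
\end{thm}

\begin{proof}
In case (c) no flat is splitting, by (\ref{split}), and in case (d) no flat is singular. So Theorem~\ref{key} applies.

For (a) and (b), replace the rows of each flat of rank one by their sum, and delete the sum if it is zero. This multiplies $\Psi_B$ by a constant and does not increase $n$. The new rows span $\R^m$, since $B$ is non-defective. If they generate a proper sublattice, express them in a basis of it. The old hypersurface is then a translate of the image of the new one under a finite covering of tori. Such a covering maps closed coamoebas onto closed coamoebas, and phase limit sets onto phase limit sets. So we may assume that no two rows are parallel.

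Suppose that $\cA\neq\cP_B$. By Theorem~\ref{key}, each row is avoided by some critical flat, so there are at least two critical flats. Let $F$ be one of them. The affine function that defines its face gives a relation with positive coefficients among the rows of $F$. So $F$ has rank at least two, and $m\ge4$. This proves (a).

We claim that $|F|\ge\operatorname{rank}F+2$. Otherwise the positive relation is the only one, and by (\ref{split}) it must be $\sigma(F)=0$. The face is then a facet, and all other points of $A$ are at lattice distance one from it. Choose coordinates on $\C_*^{n+1}$ in which this distance is the exponent of $z_0$. The parametrization of the cone $Y$ extends across $z_0=0$ as an immersion, which is proper near the orbit of the facet. So $Y$ is a union of smooth branches there, although $F$ is singular. This proves the claim.

For every flat $G$ of corank one, Proposition~\ref{sign} gives
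\begin{equation}\label{count}
N\ge|G|+2m-2.
\end{equation}
If we take $G\supset F$, then $|G|\ge m+1$, and hence $n\ge2m-2$. It remains to exclude $m=4$ with $n\le7$, that is, with $N\le12$.

In this case two critical flats $F$ and $F'$ have rank two and at least four rows each, and by (\ref{split}) they have sum zero. If they lay in a common hyperplane, it would contain seven rows, and (\ref{count}) would give $N\ge13$. So they are disjoint, and there are at most four other rows. Choose $\xi\neq0$ orthogonal to $F$, and also to one of these other rows if there are any. After a change of sign, $\xi$ is negative on at most one of them.

Take $t$ as in Proposition~\ref{sign}. The rows of $F$ contribute nothing to $\re H(t)$. The part of $H(t)$ that comes from $F'$ annihilates $t$, so it has rank at most one. Its real part thus has at most one negative eigenvalue. Hence $\re H(t)$ has at most two negative eigenvalues, whereas it should have three.
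\end{proof}

\section{Description of the coamoeba by zonotopes}

\noindent Let $F$ be an admissible flat of corank two, and let $\Pi_F\subset\R^2$ be the closed zonotope $\sum[0,\pi\bar b_j]$ formed from the rows $\bar b_j$ of $B/F$. For $\theta\in\T^m$, let $\nu_F(\theta)$ be the number of points of $\Pi_F$ that lie over $\pi_F(\theta)\in\T^2$. The theorem of Nilsson and Passare \cite[Theorems 1--3]{NP}, together with Lemma~\ref{open}, says that
$$P_F=\overline{\{\theta\in\T^m\,;\ \nu_F(\theta)<d_{B/F}\}}\,.$$

\begin{thm}\label{main}
Let $B$ be non-defective with $m\ge2$, and let $F$ run over the admissible flats of corank two. Then
$$\bigcup_{F\ \text{\rm non-splitting}}\overline{\{\nu_F<d_{B/F}\}}\ \subset\ \cA\ \subset\ \bigcup_{F}\ \overline{\{\nu_F<d_{B/F}\}}\,.$$
The first inclusion is an equality if $m\le3$, if $n\le7$, or if $A$ is not a Cayley configuration.
\end{thm}

\begin{proof}
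We use induction on $m$. For $m=2$ only the empty flat occurs, and the statement is that of Nilsson and Passare. Let $m\ge3$. The first inclusion follows from Proposition~\ref{pls}. By Theorem~\ref{key}, Proposition~\ref{pls} and Lemma~\ref{open}, the set $\cA$ is covered by the prisms $P_G$ of the non-empty admissible flats of corank at least two. The flats of $B/G$ correspond to the flats of $B$ that contain $G$. The induction hypothesis for $B/G$ therefore gives the second inclusion.

If $A$ is not a Cayley configuration, then the two unions agree, by (\ref{split}). If $m=3$ or $n\le7$, then Theorem~\ref{cases} shows that the non-splitting $G$ suffice. Both conditions are inherited by $B/G$. A non-splitting chain for $G$, followed by one in $B/G$, is a non-splitting chain in $B$. So the equality also follows by induction.
\end{proof}

\textsc{Examples.} (\textit{i}) The five quotients $B/F$ are Gale transforms of the sets obtained by deleting one point from $\{0,1,2,3,4\}$. Their volumes are $3,4,4,4,3$. For generic prescribed arguments of the coefficients, a quartic with a multiple root exists if and only if one of the five zonotopes covers the corresponding point of $\T^2$ fewer times than its volume.

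(\textit{ii}) The closed coamoeba is the union of the four prisms given by the unit vectors and by $-(1,1,1)$. We saw that the prism of the fifth flat is not contained in it. The second inclusion in Theorem~\ref{main} can thus be strict.
\medskip

\textit{Remark.} The assumption that $B$ is non-defective cannot be dropped from (\ref{conj}). If $B$ is the direct sum of two non-defective planar matrices, then $\nabla_B$ is a product of two curves. Its coamoeba has interior points in $\T^4$, while its phase limit set has dimension three.

For non-defective $B$, we have not been able to decide (\ref{conj}) in the following situation. After parallel rows have been merged, one has $m\ge4$ and $n\ge\max(8,2m-2)$, every rational hyperplane has at least $m-1$ rows strictly on each side, and there are critical flats but no row common to all of them. For every choice of $b_k$, the roots of some face discriminant may then cross the height zero arbitrarily far out in $\Omega$, and the subsystem $V$ of Step~2 is no longer available.

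\begin{thebibliography}{GKZ}

\bibitem[CC]{CC} R.~Curran, E.~Cattani, \emph{Restriction of $A$-discriminants and dual defect toric varieties}, J. Symbolic Comput. \textbf{42} (2007), 115--135.

\bibitem[DFS]{DFS} A.~Dickenstein, E.~M.~Feichtner, B.~Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. \textbf{20} (2007), 1111--1133.

\bibitem[GKZ]{GKZ} I.~Gelfand, M.~Kapranov, A.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[H]{H} L.~H\"ormander, \emph{Notions of convexity}, Birkh\"auser, 1994.

\bibitem[J]{J} P.~Johansson, \emph{The argument cycle and the coamoeba}, Complex Var. Elliptic Equ. \textbf{58} (2013), 373--384.

\bibitem[K]{K} M.~Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. \textbf{290} (1991), 277--285.

\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

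\bibitem[MT]{MT} Y.~Matsui, K.~Takeuchi, \emph{A geometric degree formula for $A$-discriminants and Euler obstructions of toric varieties}, Adv. Math. \textbf{226} (2011), 2040--2064.

\bibitem[M]{M} G.~Mikhalkin, \emph{Real algebraic curves, the moment map and amoebas}, Ann. of Math. \textbf{151} (2000), 309--326.

\bibitem[NP]{NP} L.~Nilsson, M.~Passare, \emph{Discriminant coamoebas in dimension two}, J. Commut. Algebra \textbf{2} (2010), 447--471; arXiv:0911.0475.

\bibitem[NS1]{NS1} M.~Nisse, F.~Sottile, \emph{The phase limit set of a variety}, Algebra Number Theory \textbf{7} (2013), 339--352.

\bibitem[NS2]{NS2} M.~Nisse, F.~Sottile, \emph{Phase limit sets of linear spaces and discriminants}, arXiv:2411.19018.

\bibitem[PS]{PS} M.~Passare, F.~Sottile, \emph{Discriminant coamoebas through homology}, J. Commut. Algebra \textbf{5} (2013), 413--440.

\end{thebibliography}

\end{document}
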